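\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Interacting Electrons in a Parabolic Quantum Dot: Which Shapes Have
Quasi-Exact Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N\geq 2$ electrons with Coulomb repulsion in an arbitrary two- or
three-dimensional parabolic dot, in a uniform magnetic field of any direction.
We prove that an eigenfunction can be a Gaussian times an algebraic function
only if the field vanishes or lies along an axis of rotational symmetry, and
the effective frequencies are all equal or take two values in the ratio
$(k+1):k$ with $k$ odd. In particular, an elliptic planar dot has no such state
at any nonzero field. For two electrons, the lowest state of a symmetry sector
has a polynomial prefactor at some coupling if and only if the ratio is $1$ or
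$2$. In these cases the hidden algebra is $sl_{2}$ or $sl_{3}$, and every level
is given in closed form at infinitely many couplings.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A semiconductor quantum dot (QD) holds a few electrons in a nearly parabolic
potential, and its spectrum can be tuned with a magnetic field. The Coulomb
repulsion generally forces a numerical treatment, so the rare closed-form
states are valued as benchmarks. For two electrons in a spherical or circular
dot, such states occur at special frequencies\cite{kais,taut}. Zhu and Trickey
found them in axially symmetric dots whose two effective frequencies differ by
a factor of two\cite{zhu}, and Ko\'{s}cik and Okopi\'{n}ska found them in the
planar $2:1$ dot at zero field\cite{kos}. These are also the shapes known to be
integrable\cite{simon}.

A problem is called quasi-exactly solvable when part of its spectrum follows
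from a finite matrix. Turbiner traced the isotropic solutions to a hidden
$sl_{2}$ algebra\cite{turb}. Ko\c{c}, T\"{u}t\"{u}nc\"{u}ler and Ol\u{g}ar used
this algebra to obtain the magnetic fields at which a circular two-electron dot
has exact states\cite{koc}; a recent treatment is given in Ref.~\cite{li}. For
the radial equation, it is also understood how the polynomial solutions lie on
the true level curves\cite{fern}. All of these works construct solutions for a
chosen shape. To our knowledge, it has not been determined whether a suitable
field could produce exact states in an elliptic or triaxial dot, or whether a
tilted field could do so. We show that it cannot, for any number of electrons
and for a class of functions much wider than those used so far. For two
electrons, we also determine exactly which shapes have polynomial lowest states,
and we find and count all the polynomial states of those shapes.

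Section II sets up the Hamiltonian and defines the closed-form states. Section
III contains the derivations. The results are stated as three theorems in
Section IV, and Section V describes what remains open.

\section{THEORY}

Consider $N\geq 2$ electrons in dimension $d=2$ or $3$, with the Hamiltonian
\begin{equation}
H=\sum_{i=1}^{N}\left[ \frac{(\bm{p}_{i}+\frac{e}{2}\bm{B}\times
\bm{r}_{i})^{2}}{2m^{\ast }}+\frac{m^{\ast }}{2}\bm{r}_{i}\cdot V\bm{r}_{i}
\right] +\sum_{i<j}\frac{e^{2}}{\varepsilon |\bm{r}_{i}-\bm{r}_{j}|}.
\end{equation}
Here $V$ is any real symmetric positive definite matrix. For $d=2$ the field is
normal to the plane, and for $d=3$ its direction is arbitrary. Put
$x_{i}=\sqrt{m^{\ast }/\hbar }\,\bm{r}_{i}$ and
$\bm{\omega}_{c}=e\bm{B}/m^{\ast }$, and define the real antisymmetric matrix
$K$ by $Kx=\frac{1}{2}x\times \bm{\omega}_{c}$. Then $H=\hbar h/2$, where
\begin{equation}
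h=\sum_{i}\left[ (-i\nabla _{i}-Kx_{i})^{2}+x_{i}\cdot Vx_{i}\right]
+\sum_{i<j}\frac{g}{r_{ij}},\quad r_{ij}=\frac{|x_{i}-x_{j}|}{\sqrt{2}},\quad
g=\sqrt{\frac{2m^{\ast }e^{4}}{\varepsilon ^{2}\hbar ^{3}}}.  \label{h}
\end{equation}
We regard $g>0$ as a parameter; changing it is equivalent to rescaling all the
frequencies. The \emph{effective frequencies} are the square roots of the
eigenvalues of
\begin{equation}
U=V-K^{2},
\end{equation}
which is the confinement including the diamagnetic term.

We make an orthogonal change of the particle coordinates such that the first
new vector is $x=(x_{2}-x_{1})/\sqrt{2}$, and we write $r=|x|=r_{12}$. The
quadratic part of Eq.~(\ref{h}) keeps its form. We collect all coordinates in
$q\in \mathbb{R}^{Nd}$ and denote by $\mathsf{V},\mathsf{K}$ the block diagonal
matrices made of $N$ copies of $V,K$. An \emph{algebraic state} is an
eigenfunction which, on some open set, has the form
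\begin{equation}
\psi =e^{-q\cdot \mathsf{S}q/2}\,p(q).  \label{ansatz}
\end{equation}
Here $\mathsf{S}$ is any complex symmetric matrix with positive definite real
part, and $p$ is any nonzero algebraic function. The dot product is always
bilinear. No permutation symmetry is assumed, so all spin states are covered.

For $N=2$, the center of mass is an oscillator, and the relative motion is
governed by
\begin{equation}
h_{r}=-\Delta +x\cdot Ux+\frac{g}{r}+\omega _{c}L,
\end{equation}
where $L$ is the angular momentum along the field in units of $\hbar $. We
define $h_{r}$ by its quadratic form; its spectrum is discrete. A
\emph{polynomial state} is an eigenfunction of $h_{r}$ that is a Gaussian times
a polynomial in $x$ and $r$. Multiplied by the ground state of the center of
mass, it is an algebraic state. The closed-form states of this Hamiltonian
cited in Section I are all polynomial.

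We call the dot \emph{aligned} if $[V,K]=0$ and the effective frequencies take
at most two values, $\Omega _{1}\leq \Omega _{2}$. For $\bm{B}\neq 0$, the
condition $[V,K]=0$ means rotational symmetry about the field. The operator
$h_{r}$ of an aligned dot splits into symmetry sectors.

If $\Omega _{1}<\Omega _{2}$, write $x=(y,z)$ according to the eigenspaces of
$U$, whose dimensions we call $n_{1}$ and $n_{2}$. A sector consists of the
functions
\begin{equation}
\psi =\eta \,\Gamma \,f(X,r),\quad X=|y|^{2},\quad \Gamma =e^{-x\cdot
U^{1/2}x/2},  \label{sector}
\end{equation}
with a fixed $\eta =\eta _{1}(y)\eta _{2}(z)$. On a line, $\eta _{i}$ is $1$ or
the coordinate; on a plane, it is $\rho ^{|m|}e^{im\phi }$. We put
$d_{i}=n_{i}+2\deg \eta _{i}$. If $\Omega _{1}=\Omega _{2}$, we take for
$\eta $ a solid harmonic with azimuthal number $m$, put $d_{1}=0$ and
$d_{2}=d+2\deg \eta $, and omit the variable $X$ throughout. In both cases let
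$d_{\ast }=d_{1}+d_{2}$ and $\delta =\Omega _{2}-\Omega _{1}$, and write the
relative energy as
\begin{equation}
E_{r}=\hbar w+\tfrac{1}{2}\hbar (d_{1}\Omega _{1}+d_{2}\Omega _{2}+m\omega
_{c}).  \label{energy}
\end{equation}
Substituting Eq.~(\ref{sector}) and using $|z|^{2}=r^{2}-X$, we bring the
Schr\"{o}dinger equation to the form $Tf=gf$, with
\begin{eqnarray}
T &=&r\partial _{r}^{2}+(d_{\ast }-1+4X\partial _{X}+2\delta X)\partial
_{r}+r(4X\partial _{X}^{2}+2d_{1}\partial _{X})  \notag \\
&&+2r(w-2\Omega _{1}X\partial _{X}-\Omega _{2}r\partial _{r}).  \label{T}
\end{eqnarray}
On polynomials, $T$ is symmetric for the scalar product
$\langle f_{1},f_{2}\rangle =\int \bar{f}_{1}f_{2}|\eta \Gamma
|^{2}r^{-1}d^{d}x$, because
\begin{equation}
\langle f_{1},Tf_{2}\rangle =\int \left( 2w\bar{f}_{1}f_{2}-\nabla
\bar{f}_{1}\cdot \nabla f_{2}\right) |\eta \Gamma |^{2}d^{d}x.  \label{form}
\end{equation}
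There is no boundary term at the origin, since the gradients are bounded there
and $d\geq 2$.

\section{Method of Solution}

In Steps 1--5, we assume that an algebraic state exists, for arbitrary $N$, $V$
and $\bm{B}$, and we deduce the shape of the dot. The idea is that the Coulomb
potential must then have an algebraic primitive along a certain linear flow.
This is in the spirit of Poincar\'{e}'s first-order obstruction to
integrability, although here it comes from a single eigenfunction. Steps 6 and
7 treat two electrons in an aligned dot.

\medskip \noindent \emph{Step 1. Behavior at infinity.}
Let $\mathsf{M}=\mathsf{S}+i\mathsf{K}$ and $D=(\mathsf{M}q)\cdot \nabla $, and
write the eigenvalue of $h$ as $2W+\mathrm{tr}\,\mathsf{M}$. Inserting
Eq.~(\ref{ansatz}) and scaling $q\rightarrow tq$, we obtain
\begin{equation}
\Big[t^{2}q\cdot (\mathsf{V}-\mathsf{M}^{T}\mathsf{M})q+2(D-W)+\frac{g}{t}
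\sum_{i<j}\frac{1}{r_{ij}}-\frac{\Delta }{t^{2}}\Big]p(tq)=0.  \label{scaled}
\end{equation}
By the Newton--Puiseux theorem, $p(tq)$ has a formal expansion
$\sum_{\nu \leq n}t^{\nu }p_{\nu }(q)$. The exponents are rational with a
common denominator, the coefficients are algebraic over $\mathbb{C}(q)$, and
$p_{n}\neq 0$. The expansion may be differentiated term by term, because a
derivation extends uniquely to an algebraic extension. The orders $t^{n+2}$,
$t^{n}$ and $t^{n-1}$ of Eq.~(\ref{scaled}) give, in turn,
\begin{equation}
\mathsf{M}^{T}\mathsf{M}=\mathsf{V},\qquad Dp_{n}=Wp_{n},\qquad D\left(
-\frac{2p_{n-1}}{gp_{n}}\right) =\sum_{i<j}\frac{1}{r_{ij}}.  \label{orders}
\end{equation}

Take the normalized field trace of the last equation down to
$\mathbb{C}(q,r)$. The trace commutes with $D$. It removes every $1/r_{ij}$
except $1/r$, since the polynomials $r_{ij}^{2}$ are square-free and pairwise
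coprime. Keeping the part that is odd in $r$, we find a \emph{rational}
function $u(q)$ with $D(ru)=1/r$. With $P=r^{2}$, this reads
\begin{equation}
P\,Du+\tfrac{1}{2}u\,DP=1.  \label{main}
\end{equation}

We need three properties of $\mathsf{M}$. First, write
$\mathsf{M}=\mathsf{R}+i\mathsf{C}$ with real matrices, so that
$\mathsf{R}=\mathrm{Re}\,\mathsf{S}>0$. Since $\mathsf{M}^{T}\mathsf{M}$ is
real, $\mathsf{RC}$ is antisymmetric. Hence $\mathsf{RM}$ is Hermitian, and
$\mathsf{M}$ is diagonalizable with real eigenvalues.

Second, these eigenvalues are positive. Let $\mathsf{M}v=\theta v$ with
$v^{\dagger }v=1$, and let $\kappa =v^{\dagger }i\mathsf{K}v$, which is real.
From $\mathsf{M}^{T}=\mathsf{M}-2i\mathsf{K}$, we get
$\theta (\theta -2\kappa )=v^{\dagger }\mathsf{V}v>0$. Also,
$\theta -\kappa =v^{\dagger }\mathsf{R}v>0$. The numbers $\theta $ and
$\theta -2\kappa $ thus have a positive product and a positive sum.

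Third, $\mathsf{S}$ is unique. If $\mathsf{S}^{\prime }$ is another solution,
then $Z=\mathsf{S}-\mathsf{S}^{\prime }$ obeys
$\mathsf{M}^{T}Z+Z\mathsf{M}^{\prime }=0$. This forces $Z=0$, because
$\mathsf{M}^{T}$ and $-\mathsf{M}^{\prime }$ have no common eigenvalue.

By uniqueness, $\mathsf{S}$ commutes with the reflection of $x$ alone. It
therefore has a separate $d\times d$ block $S$ acting on $x$. The matrix
$M=S+iK$ satisfies $M^{T}M=V$ and has the properties above. We write $S=R+iQ$
with $R$ and $Q$ real and symmetric.

\medskip \noindent \emph{Step 2. Weights.}
Choose complex linear coordinates in which
$D=\sum \theta _{i}\xi _{i}\partial /\partial \xi _{i}$. We take the first $d$
of them so that $x=\sum_{i\leq d}\xi _{i}e_{i}$, with $Me_{i}=\theta
_{i}e_{i}$. A function $F$ has \emph{weight} $\lambda $ if $DF=\lambda F$.
Nonzero functions of different weights are linearly independent. Decompose
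$P=\sum P_{\lambda }$ into its nonzero components of definite weight. Let $a>0$
be the smallest and $b$ the largest of these weights, and let $\Lambda $ be the
additive group generated by their differences. In this step we assume $a<b$.

Suppose that $u$ has a pole of order $l\geq 1$ along an irreducible polynomial
$F$ that does not divide $DF$. If $F$ does not divide $P$, the left side of
Eq.~(\ref{main}) has a pole of order $l+1$. If $F$ divides $P$, it does so only
once, and the left side has a pole of order $l$, whose coefficient contains the
nonzero factor $\frac{1}{2}-l$. Both cases are impossible. Every irreducible
factor $F$ of the denominator therefore divides $DF$. Since $D$ does not raise
the degree, $F$ has a definite weight. It follows that $u$ is a finite sum
$\sum u_{\mu }$ of rational functions of definite weight, and
Eq.~(\ref{main}) becomes
\begin{equation}
\sum_{\lambda ,\mu }\left( \mu +\tfrac{1}{2}\lambda \right) P_{\lambda }u_{\mu
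}=1.  \label{comp}
\end{equation}

The terms with $\mu \in -a+\Lambda $ are exactly those whose total weight lies
in $\Lambda $. They satisfy Eq.~(\ref{comp}) by themselves, and we discard the
other components of $u$. Let $\mu _{-}\leq \mu _{+}$ be the extreme weights of
$u$. Only one term of Eq.~(\ref{comp}) has the weight $b+\mu _{+}$, so either
its coefficient or its weight vanishes. Thus $\mu _{+}\in \{-b/2,-b\}$, and
likewise $\mu _{-}\in \{-a/2,-a\}$. The only choice compatible with
$\mu _{-}\leq \mu _{+}$ is $\mu _{-}=-a$, $\mu _{+}=-b/2$. Consequently,
\begin{equation}
b\leq 2a,\qquad a-\tfrac{1}{2}b\in \Lambda .  \label{ab}
\end{equation}

\medskip \noindent \emph{Step 3. Three or more components require $d=2$.}
Suppose that $P$ has a weight $\lambda _{0}$ with $a<\lambda _{0}<b$. For any
constants $\sigma _{i}$, the operator
$Y=\sum \sigma _{i}\xi _{i}\partial /\partial \xi _{i}$ commutes with $D$. The
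function $G=rY(ru)=P\,Yu+\frac{1}{2}u\,YP$ is a sum of components $G_{\nu }$
with weights $0\leq \nu \leq b/2$. Applying $Y$ to $D(ru)=1/r$ gives
\begin{equation}
\sum_{\lambda ,\nu }\left( \nu -\tfrac{1}{2}\lambda \right) P_{\lambda }G_{\nu
}=-\tfrac{1}{2}\sum_{\lambda }YP_{\lambda },  \label{var}
\end{equation}
which holds separately for each total weight.

Fix a point $\xi $ at which no $\xi _{i}$, no $P_{\lambda }$ and no denominator
vanishes. The number $G_{b/2}(\xi )$ is a linear function of $\sigma $. Let
$\sigma $ lie in its kernel $\Pi $. If the largest $\nu $ with
$G_{\nu }(\xi )\neq 0$ were positive, the weight $b+\nu $ in Eq.~(\ref{var})
would give $(\nu -b/2)P_{b}G_{\nu }=0$ at $\xi $, which is false. Hence only
$G_{0}$ can be nonzero at $\xi $, and Eq.~(\ref{var}) gives
\begin{equation}
YP_{\lambda }/P_{\lambda }=\lambda \,G_{0}\quad \text{at }\xi \text{, for all }
\lambda .  \label{prop}
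\end{equation}
For $\sigma \in \Pi $, we therefore have, at $\xi $,
\begin{equation}
(b-a)\frac{YP_{\lambda _{0}}}{P_{\lambda _{0}}}=(b-\lambda
_{0})\frac{YP_{a}}{P_{a}}+(\lambda _{0}-a)\frac{YP_{b}}{P_{b}}.  \label{log}
\end{equation}
The choice $\sigma =(1,\ldots ,1)$ gives $YP_{\lambda }=2P_{\lambda }$. It
violates Eq.~(\ref{prop}), so it is not in $\Pi $, but it does satisfy
Eq.~(\ref{log}). By linearity, Eq.~(\ref{log}) holds for every $\sigma $. As
$\xi $ was generic, it is an identity between the logarithmic differentials of
the three polynomials.

Let an irreducible polynomial divide $P_{a},P_{\lambda _{0}},P_{b}$ with the
multiplicities $l_{a},l_{0},l_{b}\in \{0,1,2\}$. Taking residues gives
$(b-a)l_{0}=(b-\lambda _{0})l_{a}+(\lambda _{0}-a)l_{b}$. If
$l_{a}\neq l_{b}$, then $l_{0}$ lies strictly between them, so
$\{l_{a},l_{b}\}=\{0,2\}$, $l_{0}=1$ and $\lambda _{0}=(a+b)/2$. The quadratic
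forms $P_{a}$ and $P_{b}$ are not proportional, so there is a factor with
$l_{a}>l_{b}$ and another with $l_{a}<l_{b}$. Thus $P$ has exactly three
components, proportional to $\ell _{1}^{2}$, $\ell _{1}\ell _{2}$ and
$\ell _{2}^{2}$ for two linear forms $\ell _{1},\ell _{2}$. Since $P$ has rank
$d$, this requires $d=2$.

\medskip \noindent \emph{Step 4. Three components are impossible for $d=2$.}
In this case,
\begin{equation}
P=c_{1}\xi _{1}^{2}+c_{0}\xi _{1}\xi _{2}+c_{2}\xi _{2}^{2},\quad
c_{0}c_{1}c_{2}\neq 0,\quad \theta _{1}<\theta _{2}.
\end{equation}
We have $\Lambda =(\theta _{2}-\theta _{1})\mathbb{Z}$, and Eq.~(\ref{ab})
shows that $k=\theta _{1}/(\theta _{2}-\theta _{1})$ is a positive integer. In
real orthonormal axes that diagonalize $R$, the antisymmetry of
$R\,\mathrm{Im}M$ gives
\begin{equation}
M=
\begin{pmatrix}
R_{1} & i\tau R_{2} \\
-i\tau R_{1} & R_{2}
\end{pmatrix}
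,\quad \tau \in \mathbb{R}.
\end{equation}
Here $\tau ^{2}<1$, because $\det M>0$. Also $\tau \neq 0$, since otherwise
$c_{0}=2e_{1}\cdot e_{2}=0$. We may take $e_{j}=(1,i\kappa _{j})$, where
$\kappa _{1},\kappa _{2}$ are the two real roots of
$\tau R_{2}\kappa ^{2}+(R_{2}-R_{1})\kappa -\tau R_{1}$. Then
$c_{0},c_{1},c_{2}$ are real. Evaluating this quadratic at $\kappa =\pm 1$, we
find
\begin{equation}
c_{1}c_{2}=(1-\kappa _{1}^{2})(1-\kappa _{2}^{2})=\frac{(R_{2}-R_{1})^{2}(\tau
^{2}-1)}{\tau ^{2}R_{2}^{2}}.
\end{equation}
This product is not zero, so it is negative.

Choose real $\xi _{i}$ such that $c_{0}\xi _{2}/(c_{1}\xi _{1})<0$ and the
denominator of $u$ does not vanish. Follow the orbit
$\xi _{i}e^{\theta _{i}t}$ of $D$, using the variable
$s=e^{(\theta _{2}-\theta _{1})t}$. Along this orbit,
\begin{equation}
\frac{1}{r}=\mathrm{const}\cdot s^{-k}(1-A_{1}s-A_{2}s^{2})^{-1/2},\quad
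A_{1},A_{2}>0.
\end{equation}
All Taylor coefficients of the last factor are positive, so the Laurent series
of $1/r$ at $s=0$ has a nonzero constant term. On the other hand, the weights
of $u$ lie in $-a+\Lambda =\Lambda $, so $ru$ is also a Laurent series in $s$.
Since $D=(\theta _{2}-\theta _{1})s\,d/ds$ on the orbit, $D(ru)$ has no
constant term. This contradicts $D(ru)=1/r$.

\medskip \noindent \emph{Step 5. The shape of the dot.}
We now know that $P$ has at most two components. Thus $(D-a)(D-b)P=0$, with
$a\leq b\leq 2a$. The equation $M^{T}M=V$ reads $U=S^{2}+i[S,K]$. Using it, we
find $DP=2x\cdot Sx$ and $D^{2}P=2x\cdot (S^{2}+U)x$, whence
\begin{equation}
2S^{2}+2U-2(a+b)S+ab=0.  \label{quad}
\end{equation}
The imaginary parts of these two matrix equations are
\begin{equation}
RQ+QR+[R,K]=0,\qquad RQ+QR=(a+b)Q.  \label{imag}
\end{equation}
In axes that diagonalize $R$, they give $Q_{ii}=0$ and
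$(R_{i}+R_{j}-a-b)Q_{ij}=0$.

The matrix $(e_{i}\cdot e_{j})$ is invertible, so some permutation $\pi $ has
$e_{i}\cdot e_{\pi (i)}\neq 0$ for all $i$. Each
$\theta _{i}+\theta _{\pi (i)}$ is then a weight of $P$, and
$\mathrm{tr}\,R=\mathrm{tr}\,M\leq db/2$. For $d=2$, this gives
$R_{1}+R_{2}\leq b<a+b$. For $d=3$ and $i\neq j$, it gives
$R_{i}+R_{j}<3b/2\leq a+b$. Hence $Q=0$.

It follows that $[R,K]=0$ and $S=R=U^{1/2}$, so $[V,K]=0$. Equation
(\ref{quad}) becomes $(2R-a)(2R-b)=0$, so the dot is aligned. If the effective
frequencies are not all equal, they are $\Omega _{1}=a/2$ and
$\Omega _{2}=b/2$. Then Eq.~(\ref{ab}) gives $a-b/2=j(b-a)$ with an integer
$j\geq 0$, that is,
\begin{equation}
\frac{\Omega _{2}}{\Omega _{1}}=\frac{2j+2}{2j+1}.  \label{ratio}
\end{equation}

\medskip \noindent \emph{Step 6. Ratios between 1 and 2.}
From now on, $N=2$ and the dot is aligned. By Step 5, the Gaussian of a
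polynomial state is $\Gamma $. Expanding its prefactor in the harmonics
$\eta $, we see that the state is a finite sum of eigenfunctions of the form in
Eq.~(\ref{sector}), with $f$ a polynomial in $X$ and $r$. From Eq.~(\ref{T}),
\begin{eqnarray}
TX^{\alpha }r^{\beta } &=&\beta (\beta +d_{\ast }-2+4\alpha )X^{\alpha
}r^{\beta -1}+2\delta \beta X^{\alpha +1}r^{\beta -1}  \notag \\
&&+2\alpha (2\alpha -2+d_{1})X^{\alpha -1}r^{\beta +1}+2(w-2\Omega _{1}\alpha
-\Omega _{2}\beta )X^{\alpha }r^{\beta +1}.  \label{mono}
\end{eqnarray}
Call $2\Omega _{1}\alpha +\Omega _{2}\beta $ the \emph{height} of the monomial.
The last term raises the height by $\Omega _{2}$, and the other terms change it
by less. In a polynomial solution of $Tf=gf$, the greatest height must
therefore equal $w$. Thus $f$ lies in the span $\mathcal{V}_{w}$ of the
monomials of height at most $w$. For these monomials, all coefficients in
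Eq.~(\ref{mono}) are nonnegative.

Let $1<\Omega _{2}/\Omega _{1}<2$. We first show that a nonzero
finite-dimensional invariant space spanned by monomials can only consist of the
constants, with $w=0$. Take a monomial $X^{\alpha }r^{\beta }$ of greatest
height in such a space. The last term of Eq.~(\ref{mono}) shows that this
height is $w$. If $\beta >0$, the space contains $X^{\alpha +1}r^{\beta -1}$,
whose height is $w+2\Omega _{1}-\Omega _{2}>w$. If $\beta =0$ and $\alpha >0$,
it contains $X^{\alpha -1}r$, whose height is less than $w$. It then also
contains $X^{\alpha -1}r^{2}$, whose height is $w+2\delta >w$. Hence
$\alpha =\beta =0$.

Now suppose that a lowest state of some sector has a polynomial $f$. Then $|f|$
also minimizes the energy in that sector, so it is a weak solution of the same
equation. By Eq.~(\ref{form}),
$\langle |f|,T\varphi \rangle =g\langle |f|,\varphi \rangle $ for every
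polynomial $\varphi $. We use this in a comparison argument of Barta's
type\cite{barta}.

Let $T_{0}$ be the matrix on $\mathcal{V}_{w}$ obtained by dropping from
Eq.~(\ref{mono}) the monomials of height above $w$. Its entries are
nonnegative. Since $T_{0}f=gf$, its spectral radius $\varrho $ is at least $g$.
By the Perron--Frobenius theorem, the spectral radius of a nonnegative matrix
is an eigenvalue with a nonnegative eigenvector. Hence there is a
$\varphi \neq 0$ such that
\begin{equation}
T\varphi =\varrho \varphi +\chi ,
\end{equation}
where $\varphi $ and the dropped part $\chi $ have nonnegative coefficients.
Pairing with $|f|$ gives
$\langle |f|,\chi \rangle =(g-\varrho )\langle |f|,\varphi \rangle \leq 0$, so
$\chi =0$. No cancellation can occur in $T\varphi $, so the monomials of
$\varphi $ span an invariant space. By the statement just proved, $\varphi $ is
constant and $w=0$. Then $T\varphi =0$, which contradicts $\varrho \geq g>0$.

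\medskip \noindent \emph{Step 7. Ratios 1 and 2.}
Here all heights are multiples of $\Omega _{2}$. A polynomial state therefore
has $w=n\Omega _{2}$ with an integer $n$, and $\mathcal{V}_{w}$ is the space
$\mathcal{P}_{n}$ of polynomials of total degree at most $n$. In terms of
$J_{+}=r(r\partial _{r}+X\partial _{X}-n)$,
\begin{equation}
T=(r\partial _{r}+4X\partial _{X}+d_{\ast }-1)\partial _{r}+2\delta X\partial
_{r}+r\partial _{X}(4X\partial _{X}+2d_{1}-4)-2\Omega _{2}J_{+}.  \label{sl3}
\end{equation}
This is a quadratic combination of the standard first-order generators of
$sl_{3}$ that preserve $\mathcal{P}_{n}$\cite{shif}. Without $X$, it reduces to
the $sl_{2}$ form of Refs.~\cite{turb,koc}. Let $T_{n}$ be the restriction of
$T$ to $\mathcal{P}_{n}$. By Eq.~(\ref{form}), it is diagonalizable with real
eigenvalues.

Split $\mathcal{P}_{n}=\mathcal{P}^{+}\oplus \mathcal{P}^{-}$ into the parts
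even and odd in $r$. The operator $T_{n}$ maps each part into the other, so its
nonzero eigenvalues come in pairs $\pm g$. A vector in its kernel gives an
eigenfunction of the oscillator with $g=0$. The prefactor of such a function is
a polynomial in $x$ alone, so the kernel lies in $\mathcal{P}^{+}$. Since
$T_{n}^{2}$ has the same kernel, it is invertible on $\mathcal{P}^{-}$. Thus
$T_{n}$ is injective on $\mathcal{P}^{-}$ and maps $\mathcal{P}^{+}$ onto
$\mathcal{P}^{-}$. Its rank is $2\dim \mathcal{P}^{-}$, and the number of its
positive eigenvalues, with multiplicity, is
\begin{equation}
\mathcal{N}_{n}=\dim \mathcal{P}^{-}=
\begin{cases}
\lfloor (n+1)/2\rfloor , & \Omega _{2}=\Omega _{1}, \\
\lfloor (n+1)^{2}/4\rfloor , & \Omega _{2}=2\Omega _{1}.
\end{cases}
\label{count}
\end{equation}

Let $w_{1}(g)\leq w_{2}(g)\leq \cdots $ be \emph{all} the levels of the sector,
with multiplicity. By the min-max principle, each increases strictly with $g$,
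because $1/r>0$. At $g=0$, they are the numbers $(\alpha +2\gamma )\Omega _{2}$
with integers $\alpha ,\gamma \geq 0$, where $\alpha =0$ in the isotropic case.
Such a number is less than $n\Omega _{2}$ exactly when
$X^{\alpha }r^{2\gamma +1}\in \mathcal{P}^{-}$. Thus exactly $\mathcal{N}_{n}$
levels start below $n\Omega _{2}$, and at most $\mathcal{N}_{n}$ pairs $(i,g)$
with $g>0$ satisfy $w_{i}(g)=n\Omega _{2}$. The eigenvectors of $T_{n}$ already
supply $\mathcal{N}_{n}$ such pairs. Hence each of these levels reaches
$n\Omega _{2}$, and the eigenvectors of $T_{n}$ span all the corresponding
eigenfunctions.

\section{Results}

Steps 1--5 prove the following statement.

\begin{theorem}
Let $N\geq 2$, $d\in \{2,3\}$ and $g>0$. If the Hamiltonian has an algebraic
state, then the field vanishes or the confinement is rotationally symmetric
about it. Moreover, the effective frequencies are all equal, or they take
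exactly two values, whose ratio is one of $2,\frac{4}{3},\frac{6}{5},\ldots $.
\end{theorem}

A planar dot in a nonzero field can therefore have an algebraic state only if
it is circular. The exact states of Refs.~\cite{taut,koc} are lost under an
arbitrarily small ellipticity, and no retuning of the nonzero field or of the
size of the dot brings them back. Steps 6 and 7 give the next two statements.

\begin{theorem}
Let $N=2$, let the dot satisfy the conditions of Theorem 1, and fix a sector.
The following are equivalent:
(i) the lowest state of the sector is polynomial for some $g>0$;
(ii) for some $w$, the operator $T$ preserves a finite-dimensional space that
is spanned by monomials and contains a nonconstant one;
(iii) $\Omega _{2}/\Omega _{1}$ equals $1$ or $2$.
\end{theorem}

In particular, no two-electron parabolic dot other than the aligned dots with
ratio $1$ or $2$ has a polynomial ground state.

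\begin{theorem}
Let $N=2$, let the dot be aligned with $\Omega _{2}/\Omega _{1}\in \{1,2\}$,
and let $g>0$. An eigenfunction in a sector is polynomial if and only if
$w/\Omega _{2}$ is an integer. The matrix $T_{n}$ has exactly $\mathcal{N}_{n}$
positive eigenvalues $g_{n,1}\geq \cdots \geq g_{n,\mathcal{N}_{n}}$, with
$\mathcal{N}_{n}$ given by Eq.~(\ref{count}), and the $i$th level satisfies
\begin{equation}
w_{i}(g_{n,i})=n\Omega _{2}\quad \text{whenever }\mathcal{N}_{n}\geq i.
\end{equation}
Every level is therefore given in closed form at infinitely many couplings.
\end{theorem}

For ratio $1$, Theorem 3 restates the known picture for the radial
equation\cite{taut,fern}. For ratio $2$, the existence of polynomial states is
due to Refs.~\cite{zhu,kos}. What is added here is their number, their
assignment to the levels, and the fact that no other state has these energies.
The proof uses no separation of variables, so it covers the axial dot with the
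softer confinement along the field, which is in general not
separable\cite{simon}. The theorem also gives information at an arbitrary $g$:
the number of levels below $n\Omega _{2}$ equals the number of eigenvalues of
$T_{n}$ that exceed $g$.

As an illustration, let $\Omega _{2}=2\Omega _{1}$ and
$\zeta =g^{2}/(4\Omega _{1})$. Equation (\ref{mono}) gives
\begin{eqnarray}
n=1: &&\quad \zeta =d_{\ast }+d_{1}-1,\qquad f=d_{\ast }-1+gr+2\Omega _{1}X,
\notag \\
n=2: &&\quad (\zeta -4d_{\ast }-d_{1}+2)(\zeta -d_{\ast
}-4d_{1}-7)=9d_{1}(d_{\ast }+1).
\end{eqnarray}
For $g=1$ and $d_{1}=d_{2}=1$, these yield $\Omega _{1}=1/8$ for $n=1$ and
$\Omega _{1}=1/16,\,1/64$ for $n=2$, in agreement with Ref.~\cite{kos}.

An axial dot with the lateral and vertical frequencies $\omega _{0}$ and
$\omega _{z}$ reaches the ratios $1$ and $2$ at the fields
\begin{equation}
\omega _{c}=2\sqrt{c^{2}\omega _{z}^{2}-\omega _{0}^{2}},\qquad
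c=\tfrac{1}{2},\;1,\;2,  \label{fields}
\end{equation}
whenever the square root is real. By Theorems 1 and 2, these are the only
fields at which the lowest state of a sector can be polynomial. Table
\ref{tab} summarizes the classification.

\begin{table}[t]
\begin{tabular}{|l|l|}
\hline
Dot and field & Closed-form states \\ \hline
Planar, elliptic, $B\neq 0$ & no algebraic state, any $N$ \\ \hline
Triaxial, any $\bm{B}$ & no algebraic state, any $N$ \\ \hline
Axial, nonspherical, $\bm{B}\neq 0$ off the axis & no algebraic state, any $N$
\\ \hline
Aligned, ratio not $1,2,4/3,6/5,\ldots $ & no algebraic state, any $N$ \\ \hline
Aligned, ratio $4/3,6/5,\ldots $ & no polynomial lowest state, $N=2$ \\ \hline
Aligned, ratio $1$ & all levels at special $g$ ($sl_{2}$), $N=2$ \\ \hline
Aligned, ratio $2$ & all levels at special $g$ ($sl_{3}$), $N=2$ \\ \hline
\end{tabular}
\caption{Closed-form states of $N\geq 2$ electrons in a parabolic dot.}
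\label{tab}
\end{table}

\section{CONCLUSION}

A magnetic field can produce closed-form states in a parabolic dot only when
the dot is already rotationally symmetric about that field. This holds for any
number of electrons and for any algebraic prefactor. For two electrons,
polynomial lowest states occur precisely at the frequency ratios $1$ and $2$,
and there the matrices $T_{n}$ give all the polynomial states. For planar
two-electron dots in a nonzero field, the classification of polynomial states
is complete.

Some cases are not settled here. For the shapes allowed by Theorem 1, we have
not decided whether algebraic states exist for $N\geq 3$, or whether
nonpolynomial ones exist for $N=2$. Nor have we excluded isolated
\emph{excited} polynomial states at the ratios $4/3,6/5,\ldots $. An argument
that uses only $d_{1},d_{2}>0$ cannot exclude them. Indeed, for
$\Omega _{1}=3$, $\Omega _{2}=4$, $w=12$, $g^{2}=56$, $d_{1}=1$ and the
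unphysical value $d_{2}=4/9$, Eq.~(\ref{mono}) shows that
\begin{equation}
f=2X^{2}+gXr+\tfrac{38}{9}X-\tfrac{2}{3}gr^{3}-\tfrac{14}{3}r^{2}
-\tfrac{1}{9}gr-\tfrac{4}{81}
\end{equation}
solves $Tf=gf$. We know of no such example with positive integer $d_{1}$ and
$d_{2}$.

\begin{thebibliography}{99}
\bibitem{kais} S. Kais, D. R. Herschbach and R. D. Levine, J. Chem. Phys.
\textbf{91}, 7791 (1989).

\bibitem{taut} M. Taut, Phys. Rev. A \textbf{48}, 3561 (1993); J. Phys. A
\textbf{27}, 1045 (1994).

\bibitem{zhu} W. Zhu and S. B. Trickey, Phys. Rev. A \textbf{72}, 022501
(2005).

\bibitem{kos} P. Ko\'{s}cik and A. Okopi\'{n}ska, J. Phys. A \textbf{40}, 1045
(2007); arXiv:quant-ph/0607176.

\bibitem{simon} N. S. Simonovi\'{c} and R. G. Nazmitdinov, Phys. Rev. B
\textbf{67}, 041305 (2003); arXiv:cond-mat/0211631.

\bibitem{turb} A. Turbiner, Phys. Rev. A \textbf{50}, 5335 (1994);
arXiv:hep-th/9406018.

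\bibitem{koc} R. Ko\c{c}, H. T\"{u}t\"{u}nc\"{u}ler and E. Ol\u{g}ar,
arXiv:quant-ph/0410181.

\bibitem{li} S. Li, I. Marquette and Y.-Z. Zhang, arXiv:2502.13365.

\bibitem{fern} F. M. Fern\'{a}ndez, arXiv:2007.11695 and arXiv:2506.07765;
P. Amore and F. M. Fern\'{a}ndez, arXiv:2110.14526.

\bibitem{barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).

\bibitem{shif} M. A. Shifman and A. V. Turbiner, Commun. Math. Phys.
\textbf{126}, 347 (1989).
\end{thebibliography}

\end{document}
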